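\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\C}{\mathbb C}

\title{\large\bf Magnetized $Z_2\times Z_2$ Orientifolds Beyond Uniform Fields:\\
Finiteness and Maximal Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study supersymmetric four-dimensional $Z_2\times Z_2$ (shift-)orientifolds, with or
without a quantized $B_{ab}$, whose $D$-branes are arbitrary BPS objects. The internal
magnetic fields need not be uniform or Abelian, and the branes need not be flat. We show
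that every such configuration remains BPS somewhere in a compact region of K\"ahler moduli
space that depends only on the tadpoles. As a result, only finitely many gauge groups and
untwisted charges occur, and only finitely many chiral spectra in the models without twisted
R-R charges. For the unshifted model with $B_{ab}=0$ we prove that the largest rank allowed
by the tadpole and K-theory conditions is exactly $297$, against $138$ for factorizable
branes. The bound is attained by a $USp(592)\times U(1)$ vacuum, in which a recombined brane
with no continuous gauge symmetry cancels the torsion charge of a magnetized one.
\end{abstract}

\tableofcontents

\section{Introduction}

Internal magnetic fields offer a simple route to chiral fermions in type I vacua
\cite{review,aads}. Larosa and Pradisi \cite{lp} used them to deform the $Z_2\times Z_2$
orientifold \cite{bl} and its freely acting variants \cite{shift}. They turned on uniform
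Abelian fields along two of the three internal tori, and also allowed a quantized NS-NS
$B_{ab}$. Their supersymmetric vacua have several matter families and gauge groups of rank at
most $32$. They are chiral only if some $D5$-branes wrap a magnetized torus.

Uniform fields on all three tori, or equivalently factorizable branes at angles, give many
more vacua \cite{csu,dudas,bp}, because a supersymmetric brane can then contribute negatively
to one tadpole. For the unshifted orientifold, Douglas and Taylor \cite{dt} proved that the
factorizable vacua are nonetheless finite in number. Loges and Shiu \cite{ls} later counted
them by computer. For $B_{ab}=0$ they found that the rank reaches $138$ when the K-theory
conditions are imposed, and $521$ when they are ignored. Finiteness is also known for Abelian
fields on certain elliptic threefolds \cite{chks}.

Factorizable branes, however, are special points of the open-string moduli space. There are
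also oblique fields \cite{fim}, non-Abelian bundles and recombined branes, and both \cite{dt}
and \cite{ls} leave these aside. Including them raises two difficulties. A general BPS brane
has no wrapping numbers, so that the Diophantine relations used in \cite{dt,ls} are lost.
Moreover, it can carry torsion charge without carrying any continuous gauge group, so that the
usual K-theory conditions on the stacks are no longer necessary.

In this paper we drop all restrictions on the branes. We work at string tree level and at the
orbifold point, and we take BPS to mean $\Pi$-stable \cite{douglas,bridgeland}. There are two
results.
\begin{itemize}
\item[(I)] In every $Z_2\times Z_2$ (shift-)orientifold, with any quantized two-form on the
three tori, the supersymmetric vacua realize only finitely many open-string gauge groups and
untwisted R-R charges of the stacks, over the whole untwisted moduli space. In the models with
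$h_{11}=3$ they realize only finitely many chiral spectra.
\item[(II)] In the unshifted supersymmetric model with $B_{ab}=0$, the maximal rank of the
open-string gauge group is $297$. As in \cite{ls}, the rank includes the $U(1)$'s that become
massive through the Green-Schwarz mechanism.
\end{itemize}
Both follow from one observation. An orientifold-invariant configuration can be moved in
K\"ahler moduli space until it meets a wall of marginal stability. At the wall its
constituents have non-zero integer charges, and these bound the position of the wall.

The paper is organized as follows. Section 2 collects the facts about branes and tadpoles
that we take from the literature. Section 3 derives inequalities for the charges of BPS
branes. Section 4 proves (I) and the upper bound in (II), and extends the non-chirality of
seven classes of models in \cite{lp} to all untwisted intersection numbers. Section 5
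constructs the vacuum of rank $297$, and Section 6 contains our Conclusions. Appendices A and
B prove two statements used in the text, and Appendix C tabulates the new vacuum.

\section{$Z_2\times Z_2$ Orientifolds and Their BPS Branes}

Let $X=T_1^2\times T_2^2\times T_3^2$, with coordinates $z_i$ and unit volume classes
$\alpha_i$. The orbifold group is $G=\{1,g_1,g_2,g_3\}$, where $g_i$ inverts the two
coordinates other than $z_i$, possibly together with momentum or winding shifts. It is
convenient to $T$-dualize all six directions. The $O9$-plane and the $O5_i$-planes of
\cite{lp} then become $O3$-planes and $O7_i$-planes, the latter transverse to $T_i^2$. The
K\"ahler form is $\mathcal J=\sum v_i\alpha_i$ and the two-form is $B=\sum b_i\alpha_i$, with
$b_i\in\{0,\frac12\}$. Throughout, $\{i,j,k\}=\{1,2,3\}$ and $\{I,J,K,L\}=\{0,1,2,3\}$.

\subsection{Charges and Stability}

A brane of the orientifold lifts to an object $F$ of the derived category of $X$
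\cite{douglas}. Its eight untwisted charges are defined by the $G$-invariant part of
\begin{equation}
e^{-B}\ch(F)=2\Big[-Y_0-\sum_iQ_i\,\alpha_i+\sum_iY_i\,\alpha_j\alpha_k
+Q_0\,\alpha_1\alpha_2\alpha_3\Big]+\dots\ ,
\end{equation}
and lie in $\frac1{16}\mathbb Z$. Thus $Q_0$ is the $D3$ charge, $Q_i$ are the $D7$ charges
and $Y_0$ is minus the $D9$ charge. We set
\begin{equation}
u_0=v_1v_2v_3\ ,\quad u_i=v_i\ ,\qquad
q_I=\frac{\sqrt{u_0u_1u_2u_3}}{u_I}\,Q_I\ ,\quad y_I=u_IY_I\ .
\end{equation}
The central charge is then
\begin{equation}
Z(F)=-\int_Xe^{-B-i\mathcal J}\ch(F)=-2\sum_I(q_I-iy_I)\ .\label{Z}
\end{equation}
All the conditions below are homogeneous in $u$, so we regard $u$ as a positive vector defined
up to scale. Increasing $u_0$ at fixed $u_i$ is then a uniform dilation of $X$.

We use the following known results.
\begin{itemize}
\item[(S1)] For all $\tau_i=b_i+iv_i$ in the upper half plane there is a Bridgeland stability
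condition with central charge (\ref{Z}) \cite{mp,bms}. It depends continuously on $\tau$ and
has the support property \cite{opt}: on a compact set of $\tau$'s, semistable objects satisfy
$\|\ch F\|\le{\rm const}\cdot|Z(F)|$. In particular, stability is an open condition and
semistability a closed one. A semistable object has a finite filtration with stable
\emph{factors} of its own phase.
\item[(S2)] The skyscraper sheaves $\cO_x$ are stable of phase $1$, and all line bundles are
stable \cite{flz}.
\item[(S3)] These stability conditions pass to objects that are equivariant under a finite
group fixing them. An equivariant object is semistable if and only if the underlying object is
\cite{mms}.
\end{itemize}
We call an object \emph{BPS at $u$} if it is semistable of phase $1$, the phase selected by
the $O$-planes. This implies $Y\cdot u=0$. A supersymmetric vacuum is a direct sum $W$ of
stable BPS branes. It is invariant under the orientifold projection, which maps a brane $F$ of
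charge $(Q,Y)$ to an image $F'$ of charge $(Q,-Y)$. The untwisted tadpole conditions read
\begin{equation}
Q(W)=T\ ,\qquad Y(W)=0\ ,\label{tad}
\end{equation}
where $T$ is a fixed vector that depends on the shifts and on $B_{ab}$.

Openness of stability has a consequence that we shall use repeatedly.
\begin{itemize}
\item[(M)] Let $F$ be BPS at $u$, with factors $F_a$. At every nearby $u'$ such that
$Y(F_a)\cdot u'=0$ for all $a$, the $F_a$ are still stable of phase $1$, and hence $F$ is
still BPS.
\end{itemize}

\subsection{The Unshifted Model and Its Torsion Charges}

In the supersymmetric model with no shifts and $B=0$, the $g_i$ act on Chan-Paton indices by
anticommuting matrices $\gamma_i$ with $\gamma_i^2=-1$ \cite{bl}. Its branes are therefore
objects equivariant under the quaternion group, whose central element acts as $-1$. We call
this category $\cD$, and write $\C^2$ for the two-dimensional representation. The orientifold
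image is $F'=\iota^*F^\vee[3]$, with $\iota:z\to-z$ \cite{hw}.

In $\cD$ all eight charges are integers. Indeed, if $\cL$ is a product of the bundles $\cO$
and $\cO(0)$ on the three tori, where $0$ is the origin, the cohomology of $F\otimes\cL$ is a
sum of copies of $\C^2$. The eight Euler characteristics obtained in this way are even, and
they determine $2Q$ and $2Y$ by a unimodular matrix. The net number of chiral multiplets
between two branes is
\begin{equation}
\langle F,\tilde F\rangle=\sum_I\big(Q_I\tilde Y_I-Y_I\tilde Q_I\big)\ .\label{pair}
\end{equation}

The gauge group is a product of unitary, orthogonal and symplectic factors. If its rank is
$r$, a choice of maximal torus gives
\begin{equation}
W=\bigoplus_{a=1}^r\,(E_a\oplus E_a')\ \oplus\ R\ .\label{dec}
\end{equation}
Here the \emph{pairs} $E_a\oplus E_a'$ have $E_a$ stable, and $R$ is a sum of distinct stable
invariant branes, each with gauge group $O(1)$. For an invariant object we write $t=Q/2$, so
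that a pair has $t=Q(E_a)$. The tadpole conditions are
\begin{equation}
t(W)=(8,8,8,8)\ .
\end{equation}
$T$-dualities along two tori, together with relabellings of the tori, map the model to itself
and permute the four indices $I$ arbitrarily \cite{dt,ls}.

There are also four torsion charges $\kappa_I\in Z_2$, which must vanish for $W$
\cite{uranga,ms}. The charge $\kappa_I$ is the number, modulo two, of doublets seen by a
$USp(2)$ probe parallel to the $I$-th $O$-plane. It is a K-theory charge, so it is additive,
and it is unchanged by deformations of the branes or of the probe that respect the orientifold
projection. For a pair,
\begin{equation}
\kappa_I(E\oplus E')=Y_I(E)\bmod 2\ .\label{kappa}
\end{equation}
For $R=0$ this gives the conditions imposed in \cite{dt,ls}.

The probe for $\kappa_0$ consists of two copies of a $D3$-brane $P$ with $Q=(1,0,0,0)$. Its
moduli move it along any of the $48$ curves fixed by some $g_i$, without breaking $USp(2)$. If
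it lies outside the support of $R$, then $R$ supplies no doublets. Hence, in a consistent
vacuum,
\begin{equation}
\sum_aY_0(E_a)\ \text{ odd}\quad\Longrightarrow\quad
\text{the support of $R$ contains all $48$ fixed curves.}\label{supp}
\end{equation}

Finally, let a consistent vacuum $W$ be BPS also at some other point $u'$, where its summands
may be only semistable. The sum of its factors at $u'$ is again a consistent vacuum, of rank
at least $r$. Indeed, each $E_a$ has at least one factor, and $E'_a$ has the image factors.
For $R$ one uses the usual self-dual filtration (see e.g.\ \cite{young}). On a stable subobject
$F\subset R$ the orientifold pairing is either non-degenerate or zero. In the first case $F$
splits off. In the second, scaling the extension classes to zero deforms $R$, through invariant
objects, into $F\oplus F'\oplus F^\perp/F$. Iterating this leaves $Q$ and $\kappa$ unchanged.

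\section{Charge Inequalities and Marginal Stability}

\subsection{Inequalities for BPS Charges}

For a BPS object on $X$, let $A_0=\sum_Iq_I>0$ and
\begin{equation}
A_i=(q_0+q_i-q_j-q_k)+2i\,(y_0+y_i)\ .
\end{equation}
Thus $A_0=-Z/2$, and $A_i$ is obtained from $-Z/2$ by $v_i\to-v_i$. In Appendix A we prove
that
\begin{equation}
H=\begin{pmatrix}A_0&A_3&\bar A_2\\ \bar A_3&A_0&A_1\\ A_2&\bar A_1&A_0\end{pmatrix}
\quad\text{is positive semidefinite.}\label{H}
\end{equation}
For a factorizable brane $H$ has rank one. For smooth special Lagrangian cycles of the mirror
torus, (\ref{H}) is a calibration inequality in the sense of \cite{hl}. For stable objects it
is of the Bogomolov-Gieseker type studied in \cite{bms}.

Given $\xi\in\C^3$, set $x_0=\xi_1+\xi_2+\xi_3$ and $x_i=\xi_i-\xi_j-\xi_k$, so that
$\sum x_I=0$. For real $\xi$, (\ref{H}) becomes
\begin{equation}
\sum_Iq_Ix_I^2\ge0\qquad\text{whenever}\quad\sum_Ix_I=0\ .
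\end{equation}
Taking only two of the $x_I$ to be non-zero gives
\begin{equation}
\frac{Q_I}{u_I}+\frac{Q_J}{u_J}\ge0\qquad(I\ne J)\ .\label{a}
\end{equation}
In particular, if one $Q_I$ is negative the other three are positive. In that case the choice
$x_J=1/q_J$ for $J\neq I$ gives
\begin{equation}
\frac{u_I}{|Q_I|}\ \ge\ \sum_{J\ne I}\frac{u_J}{Q_J}\qquad(Q_I<0)\ .\label{b}
\end{equation}

For complex $\xi$ with $x_0=0$, the form $\xi^\dagger H\xi$ in the variables $x_1,x_2$ has
matrix
\begin{equation}
\begin{pmatrix}q_1+q_3&q_3+iy_0\\ q_3-iy_0&q_2+q_3\end{pmatrix}\ .\label{two}
\end{equation}
Its determinant gives $y_0^2\le q_1q_2+q_2q_3+q_3q_1$. Reversing the signs of two of the
$\xi_i$ gives the same result for the other three indices. Let
\begin{equation}
e_I(Q)=u_JQ_KQ_L+u_KQ_LQ_J+u_LQ_JQ_K\ .
\end{equation}
We have shown that $u_IY_I^2\le e_I(Q)$. Moreover, $e_0$ is proportional to the determinant of
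the real part of (\ref{two}), and $\sqrt{\det}$ is superadditive on positive semidefinite
$2\times2$ matrices. Therefore any BPS objects $F_a$ with total charge $Q$ satisfy
\begin{equation}
\sqrt{u_I}\,\sum_a|Y_I(F_a)|\ \le\ \sum_a\sqrt{e_I(Q(F_a))}\ \le\ \sqrt{e_I(Q)}\ .\label{c}
\end{equation}
Note that (\ref{a})--(\ref{c}) apply to any sum of BPS branes, not only to stable ones.

\subsection{Walls at Varying Volume}

Let $F\in\cD$ be BPS with $Y_0(F)=0$, and let us vary $u_0$ at fixed $u_i$. We call a value of
$u_0$ \emph{critical} if $F$ is BPS there and has a factor with $Y_0\ne0$. By (M), $F$ can gain
or lose stability, or semistability, only at a critical value. There the $Y_0$'s of the factors
are integers that add up to zero, so that $\sum_a|Y_0(F_a)|\ge2$. Eq.\ (\ref{c}) then gives
\begin{equation}
4u_0\le e_0(Q(F))\qquad\text{at a critical value.}\label{crit}
\end{equation}
The right-hand side does not depend on $u_0$. This has two consequences.
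\begin{itemize}
\item[(W1)] If $F$ is stable and $4u_0>e_0(Q(F))$, then $F$ is stable for all larger $u_0$.
\item[(W2)] If $Q_0(F)<0$, then $|Q_0|\le\frac14Q_1Q_2Q_3$. For an invariant object this reads
$|t_0|\le t_1t_2t_3$.
\end{itemize}
To obtain (W2), write (\ref{b}) as
\begin{equation}
|Q_0|\le\frac{u_0}{e_0(Q)}\,Q_1Q_2Q_3\ .\label{b0}
\end{equation}
This bounds $u_0$ from below as long as $F$ is BPS. Lowering $u_0$ thus leads to a critical
value, where one can insert (\ref{crit}) into (\ref{b0}).

\section{Four-Dimensional Models with Arbitrary BPS Branes}

\subsection{Finiteness for All (Shift-)orientifolds}

Here we use only the lift of the vacuum to $X$ and the conditions (\ref{tad}), so that the
argument covers all shifts and all $b_i$. We normalize $\sum u_I=1$ and set
$T_*=\max|T_I|$.

Given a vacuum $W$, the set of $u$ at which it is BPS is closed in the open simplex. The
function $\sum_I\log u_I$ tends to $-\infty$ at the boundary, so it has a maximum on this set,
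at a point $u^*$. Let $\Lambda\subset\mathbb R^4$ be the span of the vectors $Y$ of the factors
of $W$ at $u^*$. By (M), $W$ is BPS at all nearby points of the simplex that are orthogonal to
$\Lambda$. Hence the vector with components $1/u^*_I-\mu$ lies in $\Lambda$, for some Lagrange
multiplier $\mu$. Contracting it with $u^*$ gives $\mu=4$, so that
\begin{equation}
\Big(\frac1{u_I^*}-4\Big)_{I=0,\dots,3}\in\Lambda\ .\label{lag}
\end{equation}
In addition, by (\ref{c}), every factor satisfies
\begin{equation}
|Y_I|\sqrt{u_I^*}\le T_*\ .\label{Yb}
\end{equation}

We claim that all the points $u^*$ lie in one compact subset $\mathcal K(T)$ of the open
simplex. If not, there is a sequence of vacua whose $u^*$ converge to a boundary point
$\bar u$. Let $\mathcal I$ be the set of indices with $\bar u_I>0$, so that $|\mathcal I|\le3$.
By (\ref{Yb}), the components $Y_I$ with $I\in\mathcal I$ of all the factors take finitely many
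values along the sequence. Since $Y\cdot u^*=0$, we also have
\begin{equation}
\Big|\sum_{I\in\mathcal I}Y_Iu_I^*\Big|=\Big|\sum_{I\notin\mathcal I}Y_Iu_I^*\Big|
\le T_*\sum_{I\notin\mathcal I}\sqrt{u_I^*}\ \longrightarrow\ 0\ .
\end{equation}
The sum $\sum_{I\in\mathcal I}Y_I\bar u_I$ thus tends to zero, uniformly over the factors,
while taking finitely many values. Far enough along the sequence it vanishes for all the
factors, and hence on all of $\Lambda$. Applying this to (\ref{lag}) gives
\begin{equation}
0=\sum_{I\in\mathcal I}\Big(\frac1{u_I^*}-4\Big)\bar u_I\ \longrightarrow\ |\mathcal I|-4\ ,
\end{equation}
a contradiction.

Every brane of the original vacuum is a direct summand of $W$, and is therefore BPS at
$u^*\in\mathcal K(T)$. The positive numbers $A_0$ of these branes add up to $A_0(W)$, which is
bounded on $\mathcal K(T)$. By (\ref{H}), $|A_i|\le A_0$, so that on $\mathcal K(T)$ all eight
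charges of a brane are bounded by a constant times its $A_0$. Since the charges are quantized,
they take finitely many values. For the same reason $A_0$ has a positive lower bound, and the
number of branes is bounded. None of these bounds involves the complex structures of the tori.

Only finitely many gauge groups and untwisted charges can therefore occur. The unshifted
supersymmetric models and the models with three shifts have $h_{11}=3$ \cite{lp}, and there
$Q$ and $Y$ exhaust the rational R-R charges. The net chiral multiplicities are intersection
numbers of the branes with each other, with their images and with the $O$-planes, so they also
take finitely many values. This proves (I).

\subsection{Non-chiral Models}

Seven of the ten classes of shift-orientifolds in \cite{lp} contain at most one type of
$O5$-plane, and thus have $T_2=T_3=0$. By (\ref{a}), every brane has $q_2+q_3\ge0$, while the
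total vanishes. Hence $q_2=-q_3$ for each brane. If $q_2$ or $q_3$ were negative, this would
violate (\ref{b}), so $Q_2=Q_3=0$. Then $e_0=e_1=0$, and (\ref{c}) gives $Y_0=Y_1=0$. As a
result, the untwisted intersection numbers, which are proportional to (\ref{pair}), vanish for
any two BPS branes. If also $T_1=0$, the same argument gives $Q_1=0$ and $Y=0$, so that no
brane carries any untwisted charge other than $Q_0$.

\subsection{The Maximal Rank}

We now turn to the model of Section 2.2. Let (\ref{dec}) be a consistent vacuum with
$r\ge297$. We shall show, in five steps, that $r=297$.

\medskip\noindent{\it Step 1: most branes are parallel to one $O$-plane.}
This step adapts the bounds on positive tadpoles of \cite{dt,ls}. Let us order the indices so
that $u_0,u_1\ge u_2\ge u_3$.

Remove from $W$ all pairs with $Q_3>0$, and suppose that the remainder has $t_3=-m<0$. The
removed part has at most one negative charge, so at least two of $t_0,t_1,t_2$ of the remainder
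are at most $8$. Eq.\ (\ref{b}) gives $u_3/m>2u_3/8$, that is $m\le3$. Hence at most $11$ pairs
have $Q_3>0$. If instead we remove the pairs with $Q_2>0$ and the remainder has $t_2=-m<0$, at
least one of $t_0,t_1$ is at most $8$. Now (\ref{b}) gives $m\le7$, so at most $15$ pairs have
$Q_2>0$.

By (\ref{a}), the other pairs, at least $271$ in number, have $Q_2=Q_3=0$ and $Q_0,Q_1\ge0$,
not both zero. Their total tadpole is $(n_0,n_1,0,0)$, with $n_0+n_1\ge271$. The rest of the
vacuum has
\begin{equation}
t=(8-n_0,\ 8-n_1,\ 8,\ 8)\ .
\end{equation}
After a $T$-duality we may assume $n_0\ge n_1$. Then $t_0<0$, which forces $t_1>0$. Hence
$n_1\le7$ and $t_0\le-256$. Eq.\ (\ref{b}) now shows that, at every point where $W$ is BPS,
\begin{equation}
u_0\ge32\,s\ ,\qquad s=u_1+u_2+u_3\ .\label{32}
\end{equation}
The ordering of the $u_I$ plays no further role.

\medskip\noindent{\it Step 2: at the wall there is exactly one $D9$ pair.}
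Let us lower $u_0$ at fixed $u_i$. By (\ref{32}) we reach a critical value for $W$. There we
replace $W$ by the sum of its factors, which by Section 2.2 is a consistent vacuum of rank
$\tilde r\ge r$. We again write it in the form (\ref{dec}). Eq.\ (\ref{c}) gives
\begin{equation}
1\le\sum_a|Y_0(E_a)|\le8\sqrt{s/u_0}\le\sqrt2\ .
\end{equation}
Thus one pair $E\oplus E'$ has $Y_0=\pm1$, and all other summands have $Y_0=0$. We write
$W=E\oplus E'\oplus D$ and $d_i=Q_i(E)$, and we let $\delta_i=8-d_i=t_i(D)$. By (\ref{c}) and
(\ref{32}),
\begin{equation}
e_0(d)\ge u_0\ge32\,s\ ,\qquad
\sqrt{e_0(Q(D))}\le16\sqrt s-2\sqrt{u_0}<2\sqrt{u_0}\ .\label{ed}
\end{equation}

\medskip\noindent{\it Step 3: the other branes are $D3$'s and $D7$'s.}
By (\ref{c}) and (\ref{ed}), every stable summand $F$ of $D$ has $e_0(Q(F))<4u_0$. By (W1) it
remains stable up to infinite volume. We show in Appendix B that $F$ is then of one of two
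types. A \emph{$D3$ type} brane is a sum of skyscraper sheaves, with $Q_0\ge1$ and $Q_i=0$. A
\emph{$D7$ type} brane is $\cF[1]$, where $\cF$ is the cokernel of an injective map between
bundles of equal rank. Its support is the zero divisor of the determinant, of class
$2\sum Q_i\alpha_i$. Its charges $Q_i$ are therefore non-negative and not all zero.

\medskip\noindent{\it Step 4: the torsion charge costs $D7$ charge.}
Let $\cF[1]$ now be the $D7$ part of $R$, and $\Delta$ its determinant divisor, of class
$4\sum t_i(R)\alpha_i$. Since $\sum_aY_0(E_a)$ is odd, (\ref{supp}) shows that $\Delta$
contains all $48$ fixed curves. Moreover, $\Delta$ is invariant under $G$ and $\iota$, and thus
under each reflection $z_i\to-z_i$.

The multiplicity of an $O7$-plane $\Pi$ in $\Delta$ is even. Indeed, it is the sum of the ranks
of the sheaves $\mathcal I_\Pi^n\cF/\mathcal I_\Pi^{n+1}\cF$ on $\Pi$. Each rank is the Euler
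characteristic of the derived fibre at a $G$-fixed point, and this fibre is made of copies of
$\C^2$. Consequently $\Delta$ is the pull-back of a divisor $f(w_1,w_2,w_3)=0$ on the quotient
$(\mathbb P^1)^3$ of $X$ by the three reflections. The degree of $f$ in $w_i$ is $2t_i(R)$.

For every value of $w_i$, the polynomial $f$ vanishes on a $4\times4$ grid in $(w_j,w_k)$. If
its degrees in $w_j$ and $w_k$ were both at most $3$, it would vanish identically. Hence at
least two of its degrees are at least $4$ and, after relabelling the tori,
\begin{equation}
t_2(R)\ge2\ ,\quad t_3(R)\ge2\ ,\qquad\text{so that}\qquad
d_1\le8\ ,\quad d_2\le6\ ,\quad d_3\le6\ .\label{866}
\end{equation}

\medskip\noindent{\it Step 5: counting.}
Each pair of $D7$ type uses at least one unit of $\delta_1+\delta_2+\delta_3$, and $R$ uses at
least four. There are thus at most $\delta_1+\delta_2+\delta_3-4$ such pairs. By (W2), all the
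$D7$ type summands together have $t_0\ge-\delta_1\delta_2\delta_3$. The $D3$ tadpole then
allows at most $8-Q_0(E)+\delta_1\delta_2\delta_3$ pairs of $D3$ type. Adding the pair
$E\oplus E'$, we find
\begin{equation}
\tilde r\le5-Q_0(E)+\delta_1\delta_2\delta_3+\delta_1+\delta_2+\delta_3\ .\label{count}
\end{equation}

By (\ref{ed}), some product $d_jd_k$ is at least $32$, and by (\ref{a}) both of its factors are
positive. Hence $d_j+d_k\ge12$, which gives $\delta_j+\delta_k\le4$ and
$\delta_j\delta_k\le4$. If the third charge $d_i$ were negative, (\ref{a}) and (\ref{32}) would
give $Q_0(E)\ge32|d_i|$. Then $\tilde r\le9-32|d_i|+5(8+|d_i|)<49$, which is excluded. Thus
$d_i\ge0$ and $\delta_i\le8$.

Eqs.\ (\ref{b0}) and (\ref{ed}) give $-Q_0(E)\le d_1d_2d_3$, so that (\ref{count}) implies
$\tilde r\le d_1d_2d_3+49$. We therefore need $d_1d_2d_3\ge248$, and (\ref{866}) leaves only
two cases:
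\begin{align}
d=(7,6,6):&\qquad\tilde r\le5+252+4+5=266\ ,\nonumber\\
d=(8,6,6):&\qquad\tilde r\le5+288+0+4=297\ .
\end{align}
Hence $r=\tilde r=297$, which proves the upper bound in (II).

The argument also fixes the tadpoles of any vacuum of maximal rank. Since $r=\tilde r$, no pair
splits at the wall. Up to permutations of the four indices, there are $296$ pairs with
$Q=(1,0,0,0)$ and one with $Q=(-288,8,6,6)$, while $t(R)=(0,0,2,2)$.

As a check, let us ignore the K-theory conditions and skip Step 4. The $5$ in (\ref{count})
becomes a $9$, and the maximum is $521$, at $d=(8,8,8)$. This is the largest rank found in the
same setting by the enumeration of \cite{ls}.

\section{A Vacuum of Rank 297}

Let $\cL_l$ be the product of the line bundles $\cO(l_i\cdot0)$ on the three tori, with
$l_i\ge0$. The uniformly magnetized brane $\cL_l\otimes\C^2[1]$ is stable in $\cD$, by (S2),
(S3) and the irreducibility of $\C^2$. Its charges are
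\begin{equation}
Q=(-l_1l_2l_3,\ l_1,\ l_2,\ l_3)\ ,\qquad Y=(1,\ -l_2l_3,\ -l_3l_1,\ -l_1l_2)\ .
\end{equation}
By eq.\ (\ref{phase}), its phase is $1$ when $Y\cdot u=0$, and is smaller than $1$ for larger
$u_0$. We need two such branes: $E$, with $l=(8,6,6)$, and $C$, with $l=(0,2,2)$. They are BPS,
respectively, at
\begin{equation}
u_0=36u_1+48u_2+48u_3\qquad\text{and}\qquad u_0=4u_1\ .\label{loci}
\end{equation}
These conditions are incompatible, but $C$ can recombine with its image.

The recombination field is a $G$-invariant tachyon
$\cT\in H^0(\cL^2_{(0,2,2)}\otimes\C^2\otimes\C^2)$. In the presence of ordinary $O7$-planes,
the tachyon must be antisymmetric under each reflection $\iota g_i$ \cite{cde}. This condition
applies to $\gamma_i\cT$. Since $\cT(g_iz)=\gamma_i\cT(z)\gamma_i^t$ and $\gamma_i^2=-1$, it is
equivalent to
\begin{equation}
\cT(-z)^t=\cT(z)\ .\label{proj}
\end{equation}
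Appendix C checks this sign against anomaly cancellation.

In a basis where $\gamma_1$ is diagonal, we choose
\begin{equation}
\cT=\wp'(z_2)\,\wp'(z_3)\begin{pmatrix}0&1\\1&0\end{pmatrix}\ .\label{tach}
\end{equation}
Here $\wp'$ is regarded as a section of $\cO(4\cdot0)$, with simple zeros at the four
half-periods. The function and the matrix are both even under $g_1$ and odd under $g_2$ and
$g_3$. Thus $\cT$ is $G$-invariant, and it clearly satisfies (\ref{proj}). It defines an
invariant non-split extension
\begin{equation}
C\longrightarrow R\longrightarrow C'\ ,\qquad R={\rm coker}\,\cT\,[1]\ .
\end{equation}
This is a $D7$-brane spread over the $O7_2$ and $O7_3$ planes, built in the same way as the
recombined branes of \cite{cde}. The field $\cT$ has charge two and breaks the $U(1)$ of $C$ to
$O(1)$. The charges of $R$ are those of $C\oplus C'$:
\begin{equation}
t(R)=(0,0,2,2)\ ,\qquad\kappa(R)=(1,0,0,0)\ .
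\end{equation}

Let us show that $R$ is stable for all $u_0>4u_1$. At $u_0=4u_1$ the branes $C$ and $C'$ are
stable, BPS and not isomorphic. The extension does not split, so $C$ is the only proper BPS
subobject of $R$. By the support property, only $C$ can destabilize $R$ nearby. For slightly
larger $u_0$ the phase of $C$ is below $1$, and hence $R$ is stable. Since
$e_0(Q(R))=16u_1<4u_0$, (W1) extends this to all larger $u_0$.

In particular, $R$ is stable wherever $E$ is BPS, for instance at $v_1=v_2=v_3=\sqrt{132}$. Let
$P=\cO_0\otimes\C^2$ be the $D3$-brane at the origin, which is stable and BPS everywhere, and
take
\begin{equation}
W=E\oplus E'\oplus R\oplus P^{\oplus592}\ .
\end{equation}
Its tadpoles are
\begin{equation}
(-288,8,6,6)+(0,0,2,2)+(296,0,0,0)=(8,8,8,8)\ .
\end{equation}
Its torsion charges cancel, because $Y(E)=(1,-36,-48,-48)\equiv\kappa(R)$ modulo two. Thus $W$
is a consistent supersymmetric vacuum on the first locus in (\ref{loci}), with gauge group
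\begin{equation}
USp(592)\times U(1)\times O(1)\ .
\end{equation}
The rank is $297$, and this completes the proof of (II).

The brane $R$ has other uses. It has the same tadpoles as two pairs of unmagnetized
$D7_2$-branes together with two pairs of unmagnetized $D7_3$-branes, but the opposite
$\kappa_0$. Consider any factorizable model that contains these branes, has $u_0>4u_1$ and
fails only the condition $\kappa_0=0$. Replacing them by $R$ makes it consistent, and does not
affect the chiral matter among the other stacks.

\section{Conclusions}

We have removed the restriction to uniform Abelian fields from the magnetized
$Z_2\times Z_2$ (shift-)orientifolds of \cite{lp}. The finiteness found in \cite{dt} for
factorizable branes holds for all BPS branes, at the level of gauge groups and untwisted
charges, and for all shifts and quantized two-forms. The maximal rank found in \cite{ls}, on
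the other hand, is more than doubled. In the unshifted model with $B_{ab}=0$ it is exactly
$297$, and the extremal vacuum violates the usual K-theory conditions on its $U(N)$ stacks.
Scans that impose those conditions therefore miss consistent vacua.

Several questions remain. We have not bounded the twisted charges in the models with
$h_{11}>3$, nor computed the region $\mathcal K(T)$. We have not determined the maximal rank in
the presence of shifts or of $B_{ab}$. Our arguments also say nothing about closed-string
fluxes, corrections in the string coupling or brane supersymmetry breaking.

\appendix

\section{Positivity of the Matrix $H$}

We shall show that a violation of (\ref{H}) would become infinite after a finite distance along
the attractor flow \cite{attr}, contradicting the support property. The idea of following the
worst factor across each wall is taken from the deformation arguments of \cite{bms}.

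On the plane of ranks $n$ and degrees $m$ of the $i$-th torus, consider the linear form
\begin{equation}
a_i(n,m)=e^{i\vartheta_i}\,\frac{m-n\tau_i}{\sqrt{{\rm Im}\,\tau_i}}\ .\label{frame}
\end{equation}
The eight diagonal components of $\ch F$ form a real vector
$\Gamma\in\mathbb R^2\otimes\mathbb R^2\otimes\mathbb R^2$. For $\vartheta_i=0$, and up to a
common positive factor,
\begin{equation}
A_0=(a_1\otimes a_2\otimes a_3)(\Gamma)\ ,\qquad
A_1=(\bar a_1\otimes a_2\otimes a_3)(\Gamma)\ ,\label{Adef}
\end{equation}
and similarly for $A_2$ and $A_3$. We use (\ref{Adef}) as the definition of the $A_I$ for all
$\tau_i$ and $\vartheta_i$. Then $A_0$ is always the central charge, up to a non-zero factor
independent of $\Gamma$.

For $A_0>0$ let $\zeta_i=A_i/A_0$ and $S=\sum|\zeta_i|^2$, and write $H=A_0(1+\cZ)$. Let
$-\rho$ be the lowest eigenvalue of the traceless matrix $\cZ$. We must show that $\rho\le1$
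for semistable objects. The matrix $\cZ$ of a semistable object is a convex combination of
those of its factors, and $\rho$ is a convex function of $\cZ$. Hence some factor has a value
of $\rho$ at least as large as that of the object itself.

Consider the flow $\dot a_i=-\bar\zeta_i\,\bar a_i$. It acts on $(a_i,\bar a_i)$ by $SU(1,1)$
and preserves the form (\ref{frame}). It moves $\tau_i$ with speed $2|\zeta_i|$ in the
Poincar\'e metric, so that the total speed is $\dot\ell=2\sqrt S$. From (\ref{Adef}),
\begin{equation}
\dot A_0=-SA_0\ ,\qquad\dot\zeta_i=(S-1)\,\zeta_i-2\,\bar\zeta_j\bar\zeta_k\ .
\end{equation}
Thus $A_0$ stays real and decreases, while
\begin{equation}
\dot\cZ=(S-1)\,\cZ-2\,\cZ^2+2\,{\rm diag}\big(S-|\zeta_i|^2\big)\ .
\end{equation}
Let $\xi$ be a unit eigenvector with eigenvalue $-\rho$. The right derivative of $\rho$
satisfies
\begin{equation}
\dot\rho\ \ge\ -\xi^\dagger\dot\cZ\,\xi
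=(\rho-1)(S+\rho)+\Big[\rho^2-S+2\sum_i|\xi_i|^2|\zeta_i|^2\Big]\ .\label{rhodot}
\end{equation}

The bracket is non-negative. To see this, note that $\rho+\cZ$ is positive semidefinite and
annihilates $\xi$. Its adjugate is therefore $\beta\,\xi\xi^\dagger$, with
$\beta=3\rho^2-S\ge0$. The diagonal entries give $\rho^2-|\zeta_i|^2=\beta|\xi_i|^2$, and the
bracket becomes
\begin{equation}
\beta\,\Big[\Big(\sum_i|\xi_i|^2\Big)^2-2\sum_i|\xi_i|^4\Big]\ .\label{heron}
\end{equation}
For $\rho>0$, the matrix $\rho+\cZ$ is the Gram matrix of three vectors $f_i$ of equal non-zero
length, with $\sum\xi_if_i=0$. The $|\xi_i|$ are thus the sides of a possibly degenerate
triangle, and (\ref{heron}) is non-negative by Heron's formula.

Since $\rho^2\le{\rm tr}\,\cZ^2=2S$, eq.\ (\ref{rhodot}) implies, for $\rho>1$,
\begin{equation}
\frac{d\rho}{d\ell}\ge\frac{\rho\,(\rho-1)}{2\sqrt2}\ .\label{blow}
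\end{equation}
Suppose that a stable object has $\rho=\rho_0>1$. Follow its flow for as long as it is stable.
When it becomes strictly semistable, replace it by a factor with $\rho$ at least as large, and
continue with the flow of that factor. By (\ref{blow}), the total length of this path cannot
exceed
\begin{equation}
\ell_*=2\sqrt2\,\log\frac{\rho_0}{\rho_0-1}\ .
\end{equation}
Consider, however, the closed ball of radius $\ell_*+1$ around the starting point. On it, by
(S1), the $\zeta_i$ of all semistable objects are bounded, and their $|A_0|$ have a positive
lower bound. Each replacement lowers $A_0$ by at least this amount, so there are only finitely
many replacements. The speed is bounded above, and it is bounded below because $\rho>1$. The
path can therefore be continued up to length $\ell_*+1$. This contradiction proves (\ref{H}).

\section{Stable Branes at Large Volume}

We first determine the phases of line bundles for $B=0$. If $\cL$ is a line bundle,
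$\Hom(\cL,\cO_x)$ and $\Hom(\cO_x,\cL[3])$ are non-zero. By (S2), the phase of $\cL[1]$ lies in
$[-1,2]$. At large volume $Z(\cL[1])$ approaches the positive imaginary direction, so the phase
tends to $\frac12$. For $\cL=\cL_l$ we have $Z(\cL_l[1])=\prod(l_i-iv_i)$, and by continuity
\begin{equation}
\phi(\cL_l[1])=2-\frac1\pi\sum_i\theta_i\ ,\qquad
\cot\theta_i=\frac{l_i}{v_i}\ ,\quad0<\theta_i<\pi\ .\label{phase}
\end{equation}

Now let $F\in\cD$ have $Y_0=0$, and be stable and BPS for all large $u_0$ at fixed $u_i$.
Suppose first that $\Hom(F,\cO_x)$ or $\Hom(\cO_x,F)$ is non-zero for some $x\in X$. By
adjunction and stability, $F$ is a subobject or a quotient of the equivariant object induced
from $\cO_x$. It is then a sum of skyscraper sheaves.

Otherwise, (S2) and Serre duality show that, for all $x$, $\Hom(F,\cO_x[n])$ vanishes unless
$n=1$ or $2$. By \cite[Prop.~5.4]{bm}, $F$ is then a complex of two vector bundles in degrees
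$-2$ and $-1$. Their ranks are equal, because $Y_0=0$. If the map between them were not
injective, its cokernel would have positive rank, and would thus admit a non-zero map to some
line bundle $\cL$. This would give a non-zero morphism $F\to\cL[1]$. At large volume that is
impossible, since $F$ has phase $1$ and $\cL[1]$ has phase close to $\frac12$. Hence the map is
injective, and $F=\cF[1]$ with $\cF$ its cokernel, as claimed in Step 3.

\section{Massless Spectra}

Table 1 lists the branes of the vacuum of Section 5, and Table 2 its charged matter.

\begin{table}[ht]
\centering
\begin{tabular}{||c||c|c|c||}\hline\hline
branes&$t$&$\kappa$&gauge group\\\hline\hline
$E\oplus E'$&$(-288,8,6,6)$&$(1,0,0,0)$&$U(1)$\\\hline
$R$&$(0,0,2,2)$&$(1,0,0,0)$&$O(1)$\\\hline
$P^{\oplus592}$&$(296,0,0,0)$&$(0,0,0,0)$&$USp(592)$\\\hline\hline
\end{tabular}
\caption{Tadpoles and torsion charges of the vacuum of rank $297$.}
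\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{||c||c|c||}\hline\hline
sector&number&$USp(592)\times U(1)$\\\hline\hline
$PP$&$3$&antisymmetric, charge $0$\\\hline
$PR$&$1$&fundamental, charge $0$\\\hline
$EP$&$1$&fundamental, charge $-1$\\\hline
$ER$&$384$ (net)&singlet, charge $+1$\\\hline
$EE'$&$890$&singlet, charge $+2$\\\hline\hline
\end{tabular}
\caption{Charged chiral multiplets of the vacuum of rank $297$.}
\end{table}

The $PP$ sector is that of \cite{bl}. The $PR$ entry follows because $\cT$ vanishes at the
origin, so that the derived fibre of $R$ there is one copy of $\C^2$ in each of two degrees.
Eq.\ (\ref{pair}) gives $\langle E,P\rangle=-1$ and $\langle E,R\rangle=384$. The group
$USp(592)$ has two fundamentals, and hence no global anomaly.

For the $EE'$ sector, note that $\cO(2l\cdot0)$ has $l+1$ even and $l-1$ odd sections. The
number of $G$-invariant tachyons satisfying (\ref{proj}), and the number with the opposite
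sign, are therefore
\begin{align}
n_S&=\prod_i(l_i-1)+\sum_i(l_i+1)(l_j-1)(l_k-1)=890\ ,\nonumber\\
n_A&=\prod_i(l_i+1)+\sum_i(l_i-1)(l_j+1)(l_k+1)=1414\ .
\end{align}
They correspond to symmetric and antisymmetric tensors, and only the former exist for a single
brane. Tadpole cancellation implies that the cubic $SU(N)$ anomaly vanishes \cite{csu}, also
when it is formally evaluated at $N=1$. Indeed,
\begin{equation}
(N+4)\,n_S+(N-4)\,n_A+384-592=4450-4242-208=0\ .
\end{equation}
The opposite sign in (\ref{proj}) would exchange $n_S$ and $n_A$ and violate this identity.

\end{document}
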